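\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\BB}{\mathbb B}
\newcommand{\cont}{\mathfrak c}
\newcommand{\oo}{\omega_1}
\newcommand{\setm}{\setminus}
\newcommand{\lord}[1]{\operatorname{ord}_{\ell}(#1)}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\In}{In}
\DeclareMathOperator{\Out}{Out}

\title[Left-Separated Spaces and Ultrafilters]
{Left-Separated Spaces and Countably Complete Ultrafilters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

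\begin{abstract}
A space is {\em left-separated} if it can be well-ordered so that all initial
segments are closed. The least possible length of such a well-ordering is
denoted by $\lord X$.

We prove in ZFC that
\begin{enumerate}[(1)]
\item some locally compact, locally countable $T_2$ space is not
left-separated, but becomes left-separated whenever a new real is added;
\item a complete Boolean algebra forces some first countable,
non-left-separated space to be left-separated if and only if it carries no
countably complete ultrafilter, and in that case it also lowers $\lord X$ for
some left-separated $X$;
\item left-separatedness of first countable spaces is determined by the
subspaces of size $<\lambda$ if and only if $\lambda$ is $\oo$-strongly compact.
\end{enumerate}

By (2), two problems of Soukup and Stanley on c.c.c.\ extensions have positive
answers, and every atomless c.c.c.\ poset is a witness for both.

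The space in (1) is also the union of two left-separated subspaces.
\end{abstract}

\maketitle

\section{Introduction}

Left-separated spaces and their right-separated counterparts go back to the work
of Hajnal and Juh\'asz \cite{HJ} on discrete subspaces.

A well-ordering of a space $X$ is {\em left-separating} if its initial segments
are closed. Equivalently, each point has a neighborhood containing none of its
predecessors. If such a well-ordering exists, then $X$ is {\em left-separated}.
Following Soukup and Stanley \cite{SS}, we let $\lord X$ be the least order type
of a left-separating well-ordering of $X$, and we put $\lord X=\infty$ if there
is none. Asking for open initial segments instead gives the
{\em right-separated} spaces, which are just the scattered ones.

Being scattered is absolute between models of set theory. Being left-separated
is not, since one can collapse cardinals or kill stationary sets. Soukup and
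Stanley therefore studied c.c.c.\ extensions. They showed in
\cite[Theorem 1.6]{SS} that a space whose type is below $\oo\cdot\omega$ in such
an extension was left-separated to begin with, and that this consistently fails
for the type $\oo\cdot\omega$. They left two questions about forcing open.
\begin{itemize}
\item Does ZFC provide a first countable, 0-dimensional, non-left-separated
space which some c.c.c.\ poset makes left-separated? \cite[Problem 1.7]{SS}
\item Can a c.c.c.\ or proper poset, at least consistently, decrease $\lord X$
for a left-separated space $X$? \cite[Problem 1.8]{SS}
\end{itemize}

We answer both questions positively in ZFC. Moreover, the poset need not be
tailored to the space: any new real will do. Our examples are locally compact,
locally countable $T_2$ spaces, so they are first countable, 0-dimensional and
scattered.

For an infinite cardinal $\kappa$ let
\[
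\Gamma(\kappa)=\{\alpha:0<\alpha<\kappa^+,\ \kappa\cdot\alpha=\alpha\}.
\]
This set is unbounded in $\kappa^+$, and its elements are limit ordinals
$\ge\kappa\cdot\kappa$.

\begin{theorem}\label{tm:real}
Let $\kappa=\beth_{\omega+1}$. For each
$\alpha\in\Gamma(\kappa)\cup\{\infty\}$ there is a locally compact, locally
countable $T_2$ space $X$ of size $\kappa$ such that $\lord X=\alpha$, but
\[
W\models\lord X\le\kappa\cdot\oo^V
\]
for every outer model $W$ containing a new real.
\end{theorem}

We can also say exactly which forcing notions make some first countable space
left-separated.

\begin{theorem}\label{tm:forcing}
The following are equivalent for a complete Boolean algebra $\BB$.
\begin{enumerate}[(1)]
\item There is no countably complete ultrafilter on $\BB$.
\item Some locally compact, locally countable $T_2$ space is not
left-separated, but $1_\BB$ forces it to be left-separated.
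\item Some first countable space is not left-separated, but $1_\BB$ forces it
to be left-separated.
\end{enumerate}
If (1) holds and $\kappa=\beth_{\beta+1}\ge|\BB|$, where $\cf(\beta)=\omega$,
then for each $\alpha\in\Gamma(\kappa)\cup\{\infty\}$ there is a locally compact,
locally countable $T_2$ space $X$ of size $\kappa$ such that
\[
\lord X=\alpha\quad\text{and}\quad V^\BB\models\lord X\le\kappa\cdot\oo^V.
\]
\end{theorem}

\begin{corollary}\label{cor:ccc}
(1) Every atomless c.c.c.\ poset makes some first countable, 0-dimensional,
non-left-separated space left-separated, and it lowers the type of some
left-separated space of the same kind.

(2) There is an atomless poset which preserves the property ``not
left-separated'' for all first countable spaces if and only if there is a
measurable cardinal.
\end{corollary}

Our method also settles the reflection problem for first countable spaces.
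Fleissner \cite{Fl} proved from Axiom R that a $T_1$ space with a
point-countable base is left-separated whenever its subspaces of size $\le\oo$
are. Fuchino \cite{Fu} derived the same conclusion from the Fodor-type
Reflection Principle. If ``point-countable base'' is weakened to ``first
countable'', the statement becomes false in ZFC, and the right bound is a large
cardinal.

An uncountable cardinal $\lambda$ is {\em $\oo$-strongly compact} if for every
set $I$ there is a countably complete fine ultrafilter on $[I]^{<\lambda}$; see
Bagaria and Magidor \cite{BM}. Such a cardinal is at least as large as the first
measurable cardinal.

\begin{theorem}\label{tm:refl}
The following are equivalent for an uncountable cardinal $\lambda$.
\begin{enumerate}[(1)]
\item $\lambda$ is $\oo$-strongly compact.
\item A first countable space is left-separated whenever its subspaces of size
$<\lambda$ are.
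\item A locally compact, locally countable $T_2$ space is left-separated
whenever its subspaces of size $<\lambda$ are.
\end{enumerate}
\end{theorem}

Finally we consider unions. By \cite[Theorem 1.5]{SS}, a countably tight union
of two spaces of types below $\oo\cdot\omega$ is left-separated. An example of
Juh\'asz, Soukup and Szentmikl\'ossy \cite[Example 3.2]{SS}, a dense subspace of
$2^{\cont}$, shows that some hypothesis is needed. We show that the restriction
on the types cannot be dropped even for first countable spaces.

\begin{theorem}\label{tm:union}
There is a locally compact, locally countable $T_2$ space which is the union of
two left-separated subspaces but is not left-separated.
\end{theorem}

The point at infinity of a one-point compactification can be put first in any
left-separating well-ordering. So all our examples also yield compact scattered
examples.

The proofs rest on one construction, given in section \ref{sc:space}. Each point
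is labelled by a Boolean-valued countable ordinal, and a generic filter turns
the labels into a left-separation. In section \ref{sc:lord} we prove a converse:
a left-separation in the ground model produces a countably complete
ultrafilter. Sections \ref{sc:union}--\ref{sc:refl} contain the applications.

By Proposition \ref{pr:random}, a non-left-separated space which every new real
makes left-separated has at least $\cont$ points. We do not know whether this
bound is sharp.

\begin{problem}
Does ZFC prove that there is such a space which is regular, first countable and
of size $\cont$?
\end{problem}

\noindent{\bf Notation.}
Products such as $\kappa\cdot\alpha$ are ordinal products, and exponentiation is
cardinal exponentiation. Boolean algebras satisfy $0\ne1$. A {\em partition} in a
Boolean algebra is a set of pairwise disjoint nonzero elements with supremum $1$.
An ultrafilter on a $\sigma$-complete algebra is {\em countably complete} if it
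is closed under countable infima. We write $\omega^*$ for $\omega$ with the
reversed order.

An {\em outer model} is a transitive model $W\supseteq V$ of ZFC with the same
ordinals as $V$. In $W$, a space from $V$ carries the topology generated by its
old open sets.

\section{Spaces labelled by Boolean-valued ordinals}\label{sc:space}

Throughout sections \ref{sc:space} and \ref{sc:lord} we fix
\begin{itemize}
\item a $\sigma$-complete Boolean algebra $\BB$ and a nonempty linear order $L$,
\item an uncountable strong limit cardinal $\mu$ with $\cf(\mu)=\omega$ such that
$\kappa=2^\mu$ is at least $|\BB|$ and $|L|$.
\end{itemize}
Then $\kappa=\mu^\omega=\kappa^\mu$ and $\cf(\kappa)>\mu>\cont$. Order
$E=L\times\oo$ lexicographically, and for $\xi=(i,\nu)\in E$ let
$\xi^+=(i,\nu+1)$.

\begin{definition}
A space $X$ is {\em labelled} if to each $x\in X$ we have assigned an element
$\ell_x\in E$, a countable partition $A_x$ in $\BB$, and a function
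$h_x:A_x\to\oo$.

For $\xi\in E$, $b\in\BB$ and $\alpha,\gamma<\oo$, let $T(\xi,b,\alpha,\gamma)$
be the set of those $x\in X$ for which
\begin{enumerate}[(i)]
\item $\ell_x\ge\xi$,
\item $h_x(a)\ge\alpha$ for all $a\in A_x$,
\item $h_x(a)\ge\gamma$ for all $a\in A_x$ with $a\wedge b\ne0$.
\end{enumerate}
Let $O(\xi,b,\alpha,\gamma)$ be the interior of $T(\xi,b,\alpha,\gamma)$.
\end{definition}

One should read $h_x$ as a name for a countable ordinal. Then (ii) and (iii) say
that this ordinal is always at least $\alpha$, and that $b$ forces it to be at
least $\gamma$.

\begin{definition}
A {\em pattern} is a tuple
$p=(\xi,(b_n)_{n<\omega},(c_n)_{n<\omega},(\delta_n)_{n<\omega})$, where
$\xi\in E$, $\delta_0<\delta_1<\dots<\oo$, and the elements $b_n,c_n\in\BB$
satisfy
\[
1=b_0\ge b_1\ge\dots,\qquad c_0\le c_1\le\dots,\qquad
\bigwedge_n b_n=\bigvee_n c_n .
\]
Given a pattern $p$, we write $\delta=\sup_n\delta_n$ and
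\[
\In_k(p)=O(\xi^+,c_k,\delta_k+1,\delta+1),\qquad
\Out(p)=\bigcap_{n<\omega}O(\xi,b_n,\delta_0,\delta_n).
\]
\end{definition}

We say that something holds {\em near $x$} if it holds for all
$y\in U\setm\{x\}$, for some neighborhood $U$ of $x$.

\begin{theorem}\label{tm:space}
There is a labelled, locally compact, locally countable $T_2$ space
$X=X(\BB,L)$ of size $\kappa$ with the following properties.
\begin{enumerate}[(X1)]
\item For each $x\in X$ we have $\ell_y>\ell_x$ for $y$ near $x$.
\item If $x\in X$ and $a\in A_x$, then for $y$ near $x$ we have
$h_y(a')>h_x(a)$ whenever $a'\in A_y$ and $a\wedge a'\ne0$.
\item For each $x\in X$, either $\min h_y>\min h_x$ for $y$ near $x$, or
$\sup h_y>\sup h_x$ for $y$ near $x$.
\item Each set $O(\xi,b,\alpha,\gamma)$ has at least $\mu$ elements.
\item If $p$ is a pattern and $D_k\in[\In_k(p)]^\mu$ for $k<\omega$, then
\[
\Bigl|\Out(p)\cap\overline{\textstyle\bigcup_k D_k}\Bigr|=\kappa .
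\]
\end{enumerate}
\end{theorem}

We build $X$ by adding one limit point at a time, in the manner of
\cite{JKR} and of \cite[Theorem 1.3]{SS}. In those constructions a coarser metric
topology keeps the space Hausdorff. Here the sets $D_k$ are arbitrary, so we use
the next lemma instead. Recall that $|\overline R|\le|R|^\omega$ for subsets $R$
of a first countable $T_2$ space.

\begin{lemma}\label{lm:disjoint}
Let $Y$ be a locally compact, locally countable $T_2$ space, $G\subseteq Y$ open,
$D\in[G]^\mu$, and $\omega\le\nu<\mu$. Then $G$ contains $\nu$ pairwise disjoint
countable compact open sets, each of which meets $D$.
\end{lemma}

\begin{proof}
Let $\theta=(2^\nu)^+<\mu$. Take $\theta$ points of $D$, and give each of them a
countable open neighborhood inside $G$. By the $\Delta$-system lemma we may
assume that these neighborhoods form a $\Delta$-system with a countable root $R$.
Since $|\overline R|\le\cont<\theta$, there remain $\theta$ points outside
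$\overline R$. Shrink their neighborhoods to compact open neighborhoods which
miss $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:space}]
Let $X_0=E\times\oo\times\mu$ be discrete; we regard it as disjoint from $\kappa$.
Label $x=(\xi,\gamma,\zeta)\in X_0$ by $\ell_x=\xi$, $A_x=\{1\}$ and
$h_x(1)=\gamma$. These points will stay isolated. So they satisfy (X1)--(X3), and
they guarantee (X4).

A {\em task} is a pair $(p,(D_k)_{k<\omega})$, where $p$ is a pattern and
$D_k\in[X_0\cup\kappa]^\mu$ for all $k$. There are $\kappa^\mu=\kappa$ tasks. List
them in type $\kappa$ so that each appears $\kappa$ times. Fix also an increasing
sequence $(\mu_j)_{j<\omega}$ of infinite cardinals with supremum $\mu$.

By recursion on $\eta\le\kappa$ we define labelled, locally compact, locally
countable $T_2$ spaces $X_\eta\subseteq X_0\cup\eta$. Each will be an open
subspace of all the later ones, and labels will never change. At limit stages we
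take the union, with the topology generated by the earlier topologies.

Suppose that $X_\eta$ is given and that $(p,(D_k)_{k<\omega})$ is the $\eta$th
task. Call the stage {\em active} if $D_k\subseteq\In_k(p)$ for all $k$, where
$\In_k(p)$ is computed in $X_\eta$. If it is not active, let $X_{\eta+1}=X_\eta$.

\begin{claim}
At an active stage there is a locally finite sequence $(K_k)_{k<\omega}$ of
pairwise disjoint countable compact open subsets of $X_\eta$ such that
$K_k\subseteq\In_k(p)$ and $K_k\cap D_k\ne\emptyset$.
\end{claim}

\begin{proof}[Proof of the Claim]
By recursion on $k$ we choose countable compact open sets $K_s\subseteq\In_k(p)$
meeting $D_k$, for $s\in\prod_{j\le k}\mu_j$, so that all the sets chosen are
pairwise disjoint. At step $k$ the union of the earlier sets has size $<\mu$,
and hence so has its closure $F$. Thus Lemma \ref{lm:disjoint} applies to
$\In_k(p)\setm F$ and $D_k\setm F$.

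For each $z\in X_\eta\setm X_0$ fix a countable neighborhood $N_z$. Say that $z$
{\em spoils} $f\in\prod_{j<\omega}\mu_j$ if $N_z$ meets $K_{f\restriction(k+1)}$
for infinitely many $k$. The set $N_z$ meets only countably many of the sets
$K_s$, and $f$ is determined by any infinite set of its initial segments. So $z$
spoils at most $\cont$ functions. There are fewer than $\kappa$ points $z$, while
$|\prod_j\mu_j|=\kappa>\cont$. Hence some $f$ is not spoiled. As the points of
$X_0$ are isolated, the sets $K_k=K_{f\restriction(k+1)}$ are as required.
\end{proof}

Let $X_{\eta+1}=X_\eta\cup\{\eta\}$, where $X_\eta$ is open and the sets
\[
U_n=\{\eta\}\cup\bigcup_{k\ge n}K_k\qquad(n<\omega)
\]
form an open neighborhood base at $\eta$. These sets are countable and compact.
Local finiteness shows that $X_{\eta+1}$ is $T_2$.

Put $\ell_\eta=\xi$ and $c_{-1}=0$. Let $A_\eta$ consist of the nonzero elements
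of the form $b_n-b_{n+1}$ or $c_n-c_{n-1}$. This is a partition, because
$b_0=1$ and $\bigwedge_nb_n=\bigvee_nc_n$. On these nonzero elements define
\[
h_\eta(b_n-b_{n+1})=\delta_n,\qquad h_\eta(c_n-c_{n-1})=\delta .
\]

\begin{claim}\label{cl:new}
The point $\eta$ satisfies (X1)--(X3), and
$\eta\in\Out(p)\cap\overline{\bigcup_kD_k}$.
\end{claim}

\begin{proof}[Proof of the Claim]
The sequences $(c_k)$ and $(\delta_k)$ increase, so
\begin{equation}\label{eq:nbhd}
U_n\setm\{\eta\}\subseteq T(\xi^+,c_n,\delta_n+1,\delta+1).
\end{equation}
This gives (X1). It also shows that $U_n$ witnesses (X2) both for
$a=b_n-b_{n+1}$ and for $a=c_n-c_{n-1}$.

If $b_n-b_{n+1}\ne0$ for some $n$, then
$\min h_\eta\le\delta_n<\min h_y$ for $y\in U_n\setm\{\eta\}$. Otherwise some
$c_n$ is nonzero. Then each $A_y$ has a member meeting $c_n$, and so
$\sup h_\eta\le\delta<\sup h_y$ for $y\in U_n\setm\{\eta\}$. This proves (X3).

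All values of $h_\eta$ are at least $\delta_0$. If $a\in A_\eta$ meets $b_n$, then
$a$ is not of the form $b_j-b_{j+1}$ with $j<n$, so $h_\eta(a)\ge\delta_n$.
Together with \eqref{eq:nbhd} this yields
$U_n\subseteq T(\xi,b_n,\delta_0,\delta_n)$ for all $n$. Thus $\eta\in\Out(p)$.
Finally, $U_n$ meets $D_n$.
\end{proof}

Let $X=X_\kappa$. Since $X_\eta$ is open in $X$, the sets $O(\xi,b,\alpha,\gamma)$
computed in $X_\eta$ are the traces of those computed in $X$. Let $p$ and
$(D_k)_{k<\omega}$ be as in (X5). As $\cf(\kappa)>\mu$, some $X_\eta$ with
$\eta<\kappa$ contains all the sets $D_k$. So this task is considered at $\kappa$
active stages, and (X5) follows from Claim \ref{cl:new}. By (X4) and (X5) we have
$|X|=\kappa$.
\end{proof}

\section{The left-separating type of $X(\BB,L)$}\label{sc:lord}

All our upper bounds come from the following observation.

\begin{lemma}\label{lm:upper}
Let $Y$ be a space with $|Y|\le\kappa$, let $\theta$ be an ordinal, and let
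$g:Y\to\theta$. If for each $x\in Y$ we have $g(y)>g(x)$ for $y$ near $x$, then
$\lord Y\le\kappa\cdot\theta$.
\end{lemma}

\begin{proof}
Order the points by the value of $g$, and order each fiber of $g$ in type at most
$\kappa$. Then every point has a neighborhood containing none of its
predecessors.
\end{proof}

The lower bounds come from the next theorem, which is the main step of the paper.

\begin{theorem}\label{tm:lower}
Assume that there is no countably complete ultrafilter on $\BB$. If $X(\BB,L)$
has a left-separating well-ordering of type $\theta$, then there is a strictly
increasing map from $L$ into $\theta+1$.
\end{theorem}

For the proof we need a lemma on Boolean algebras. It is an order-theoretic
relative of the results of Choodnovsky \cite{Ch}, which connect two-valued
sequentially continuous maps on Cantor cubes with measurable cardinals.

\begin{lemma}\label{lm:ultra}
Assume that $\mc L\subseteq\BB$ satisfies the following conditions:
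\begin{enumerate}[(a)]
\item $\mc L$ is upward closed, $1\in\mc L$ and $0\notin\mc L$;
\item if $b_0\ge b_1\ge\dots$ are in $\mc L$, then $\bigwedge_nb_n\in\mc L$;
\item if $c_0\le c_1\le\dots$ are not in $\mc L$, then $\bigvee_nc_n\notin\mc L$.
\end{enumerate}
Then there is a countably complete ultrafilter on $\BB$.
\end{lemma}

\begin{proof}
Call an interval $[e,f]$ of $\BB$ {\em critical} if $e\le f$, $e\notin\mc L$ and
$f\in\mc L$.

\begin{claim}
Every critical interval contains a critical interval $I$ such that $I\cap\mc L$
is closed under $\wedge$.
\end{claim}

\begin{proof}[Proof of the Claim]
Suppose that $[e_0,f_0]$ is a counterexample. Given a critical interval
$[e_n,f_n]\subseteq[e_0,f_0]$, choose $g_n,f_{n+1}\in[e_n,f_n]\cap\mc L$ such that
$e_{n+1}=g_n\wedge f_{n+1}\notin\mc L$. Then $[e_{n+1},f_{n+1}]$ is a critical
subinterval of $[e_n,f_n]$.

By (c), $e=\bigvee_ne_n\notin\mc L$. Since $g_n\wedge f_{n+1}\le e$, we have
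$g_n-e\le f_n-f_{n+1}$. So the elements $g_n-e$ are pairwise disjoint, and hence
\[
\bigwedge_{n}\Bigl(e\vee\bigvee_{j\ge n}g_j\Bigr)
=e\vee\bigwedge_n\bigvee_{j\ge n}(g_j-e)=e .
\]
The left-hand side is in $\mc L$ by (a) and (b), a contradiction.
\end{proof}

Conditions (a)--(c) also hold for $\BB\setm\mc L$ in the order dual of $\BB$.
Applying first the claim and then its dual, we get a critical interval $[e,f]$ in
which $\mc L$ is closed under $\wedge$ and $\BB\setm\mc L$ is closed under $\vee$.

The map $\varphi(a)=e\vee(a\wedge f)$ is a lattice homomorphism from $\BB$ to
$[e,f]$. It sends $0$ to $e$ and $1$ to $f$, and it preserves countable infima. So
$\varphi^{-1}[\mc L]$ is a prime filter on $\BB$, that is, an ultrafilter. It is
countably complete by (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:lower}]
Let $r:X\to\theta$ be the order isomorphism given by the well-ordering. As in the
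proof of \cite[Theorem 2.3]{SS}, we record how early a set acquires many points.
By (X4) we can define
\[
m(\xi,b,\alpha,\gamma)=\min\bigl\{\rho\le\theta:
|\{x\in O(\xi,b,\alpha,\gamma):r(x)<\rho\}|\ge\mu\bigr\}.
\]
The sets $O(\xi,b,\alpha,\gamma)$ shrink as any argument grows, so $m$ is
nondecreasing in each argument. Write $m(\xi,\gamma)=m(\xi,1,\gamma,\gamma)$. Then
\begin{equation}\label{eq:m}
m(\xi,0,\alpha,\gamma)=m(\xi,\alpha),\qquad
m(\xi,1,\alpha,\gamma)=m(\xi,\max(\alpha,\gamma)).
\end{equation}

\begin{claim}\label{cl:key}
For every pattern $p$ there is $k<\omega$ such that
\[
m(\xi,b_n,\delta_0,\delta_n)<m(\xi^+,c_k,\delta_k+1,\delta+1)
\quad\text{for all }n<\omega .
\]
\end{claim}

\begin{proof}[Proof of the Claim]
Denote the right-hand side by $\rho_k$. For each $k$ choose
$D_k\in[\In_k(p)]^\mu$ with $r[D_k]\subseteq\rho_k$, and let $D=\bigcup_kD_k$. By
(X5), the set $Z=(\Out(p)\cap\overline D)\setm D$ has size $\kappa$.

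Initial segments are closed, so for each $x\in Z$ there is $y\in D$ with
$r(x)<r(y)$. Since $|D|=\mu<\kappa$, a single $y$ serves for at least $\mu$ points
$x\in Z$. Take $k$ with $y\in D_k$. All these points $x$ lie in $\Out(p)$, so
$m(\xi,b_n,\delta_0,\delta_n)\le r(y)<\rho_k$ for all $n$.
\end{proof}

Define a nondecreasing map $M:E\to\theta+1$ by
$M(\xi)=\sup_{\gamma<\oo}m(\xi,\gamma)$. We show that $i\mapsto M((i,0))$ is
strictly increasing on $L$. Suppose not. Then for some $i\in L$ the map $M$ has a
constant value $\Lambda$ on $J=\{i\}\times\oo$.

Let $\xi\in J$ and $\gamma<\oo$. Apply Claim \ref{cl:key} with $b_n=c_n=1$ and
$\delta_n=\gamma+n$. In view of \eqref{eq:m} we get
\begin{equation}\label{eq:below}
m(\xi,\gamma)<M(\xi^+)=\Lambda .
\end{equation}
So $\Lambda$ is the supremum of a nondecreasing $\oo$-sequence of smaller
ordinals, and thus $\cf(\Lambda)=\oo$. Let
\[
\mc L=\Bigl\{b\in\BB:\exists\xi\in J\ \exists\alpha<\oo\ \
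\sup_{\gamma<\oo}m(\xi,b,\alpha,\gamma)=\Lambda\Bigr\}.
\]
The suprema in this definition never exceed $\Lambda$, so $\mc L$ is upward
closed. By \eqref{eq:m} and \eqref{eq:below} we have $1\in\mc L$ and
$0\notin\mc L$.

\begin{claim}\label{cl:cont}
If $b_0\ge b_1\ge\dots$ are in $\mc L$, $c_0\le c_1\le\dots$, and
$\bigwedge_nb_n=\bigvee_nc_n$, then some $c_k$ is in $\mc L$.
\end{claim}

\begin{proof}[Proof of the Claim]
We may assume that $b_0=1$. Countable subsets of $J$ and of $\oo$ are bounded. So
by monotonicity there are $\xi\in J$ and $\alpha<\oo$ such that
\[
\sup_{\gamma<\oo}m(\xi,b_n,\alpha,\gamma)=\Lambda\quad\text{for all }n<\omega .
\]
Suppose that no $c_k$ is in $\mc L$. Since $\cf(\Lambda)=\oo$, for each
$\beta<\oo$ we have
\[
\sigma(\beta):=\sup_{k<\omega}\,\sup_{\gamma<\oo}
m(\xi^+,c_k,\beta+1,\gamma)<\Lambda .
\]
Let $\delta_0=\alpha$, and recursively choose a countable ordinal
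$\delta_{n+1}>\delta_n$ with
$m(\xi,b_{n+1},\delta_0,\delta_{n+1})\ge\sigma(\delta_n)$. Apply Claim \ref{cl:key}
to the resulting pattern to get $k$, and take $n=k+1$. Then
\[
\sigma(\delta_k)\le m(\xi,b_{k+1},\delta_0,\delta_{k+1})
<m(\xi^+,c_k,\delta_k+1,\delta+1)\le\sigma(\delta_k),
\]
which is impossible.
\end{proof}

Taking one of the two sequences in Claim \ref{cl:cont} to be constant, we obtain
conditions (b) and (c) of Lemma \ref{lm:ultra}. So there is a countably complete
ultrafilter on $\BB$, contrary to our assumption.
\end{proof}

\begin{corollary}\label{cor:type}
Assume that there is no countably complete ultrafilter on $\BB$. Then
$\lord{X(\BB,\omega^*)}=\infty$, and $\lord{X(\BB,\alpha)}=\alpha$ for every
$\alpha\in\Gamma(\kappa)$.
\end{corollary}

\begin{proof}
The first statement holds because $\omega^*$ does not embed into the ordinals. Let
$L=\alpha\in\Gamma(\kappa)$. As $\alpha$ is a limit ordinal, Theorem \ref{tm:lower}
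gives $\lord X\ge\alpha$. The order type of $E$ is $\oo\cdot\alpha$, so (X1) and
Lemma \ref{lm:upper} give
$\lord X\le\kappa\cdot\oo\cdot\alpha\le\kappa\cdot\kappa\cdot\alpha=\alpha$.
\end{proof}

\section{Unions of two left-separated subspaces}\label{sc:union}

Let $\BB_0$ be the algebra of Borel subsets of the Cantor set modulo the countable
sets. It is $\sigma$-complete and has size $\cont$. It carries no countably
complete ultrafilter. Indeed, for each $n$ an ultrafilter contains the class of
$\{t:t(n)=i_n\}$ for some $i_n<2$, and the infimum of these classes is $0$.

\begin{proof}[Proof of Theorem \ref{tm:union}]
The space $X=X(\BB_0,\omega^*)$, built with $\mu=\beth_\omega$, is not
left-separated by Corollary \ref{cor:type}. Let $Y$ be the set of points
satisfying the first alternative of (X3). Lemma \ref{lm:upper} applies to $Y$ with
$g(x)=\min h_x$, and to $X\setm Y$ with $g(x)=\sup h_x$. So both subspaces are
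left-separated.
\end{proof}

\section{Left-separation in outer models}\label{sc:outer}

\begin{lemma}\label{lm:select}
Let $X=X(\BB,L)$ be constructed in $V$, and work in an outer model, possibly $V$
itself. Suppose that $Y\subseteq X$ and that there are elements $a_x\in A_x$, for
$x\in Y$, such that $a_x\wedge a_y\ne0$ for all $x,y\in Y$. Then
$\lord Y\le\kappa\cdot\oo^V$.
\end{lemma}

\begin{proof}
Let $g(x)=h_x(a_x)$. By (X2), for each $x\in Y$ we have $g(y)>g(x)$ for $y\in Y$
near $x$. Now use Lemma \ref{lm:upper}, whose proof does not require $\kappa$ to
remain a cardinal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:real}]
Let $\mu=\beth_\omega$ and $X=X(\BB_0,L)$, where $L=\omega^*$ if $\alpha=\infty$,
and $L=\alpha$ otherwise. Then $\lord X=\alpha$ by Corollary \ref{cor:type}.

In $V$, fix a code of a Borel representative $\tilde a$ for each $a\in\BB_0$. Let
$t\in W\setm V$ be a point of the Cantor set, and interpret the codes in $W$. The
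statement that a coded Borel set is contained in the range of a given sequence is
$\Pi^1_1$, and hence absolute. So no Borel set which is countable in $V$ contains
$t$.

For each $x\in X$ the complement of $\bigcup\{\tilde a:a\in A_x\}$ is countable in
$V$. Thus in $W$ we can pick $a_x\in A_x$ with $t\in\tilde a_x$. The set
$\tilde a_x\cap\tilde a_y$ contains $t$, so it is uncountable in $V$, that is,
$a_x\wedge a_y\ne0$. Apply Lemma \ref{lm:select}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:forcing}]
Assume (1). Let $\mu=\beth_\beta$ and $X=X(\BB,L)$, with $L$ as in the previous
proof. Then $\lord X=\alpha$ by Corollary \ref{cor:type}. A generic filter on $\BB$
meets every $A_x$, so Lemma \ref{lm:select} gives
$V^\BB\models\lord X\le\kappa\cdot\oo^V$. This proves the last statement of the
theorem, and with it (2). Clearly (2) implies (3).

Suppose that (1) fails, and let $\mc U$ be a countably complete ultrafilter on
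$\BB$. Let $X$ be a space with neighborhood bases $\{U_n(x):n<\omega\}$, and assume
that $1_\BB$ forces $\dot\prec$ to be a left-separating well-ordering of $X$. Put
\[
x\prec y\quad\text{iff}\quad\|x\mathrel{\dot\prec}y\|\in\mc U .
\]
This is a linear order on $X$. If $x_{n+1}\prec x_n$ for all $n$, then
$\bigwedge_n\|x_{n+1}\mathrel{\dot\prec}x_n\|$ is in $\mc U$ and so is nonzero,
which is absurd. Hence $\prec$ is a well-ordering.

For $x\in X$, the Boolean values
\[
\|U_n(x)\text{ contains no $\dot\prec$-predecessor of }x\|\qquad(n<\omega)
\]
have supremum $1$, so one of them is in $\mc U$. The corresponding $U_n(x)$
contains no $\prec$-predecessor of $x$. Thus $X$ is left-separated in $V$, and (3)
fails.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ccc}]
Let $\mc U$ be a countably complete ultrafilter on an atomless complete algebra
$\BB$. The nonzero elements outside $\mc U$ are dense, so there is a partition $A$
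disjoint from $\mc U$. Then $\{A'\subseteq A:\bigvee A'\in\mc U\}$ is a nonprincipal
countably complete ultrafilter on $A$. Hence there is a measurable cardinal
$\le|A|$. In particular, $\BB$ is not c.c.c. By Theorem \ref{tm:forcing}, this
proves (1) and the ``only if'' part of (2).

Conversely, let $\BB$ be the completion of Prikry forcing at a measurable cardinal,
and let $q$ be a condition. Every statement is decided by a direct extension of
$q$, and countably many direct extensions of $q$ have a common direct extension
(see \cite[Chapter 21]{Je}). So the direct extensions of $q$ generate a countably
complete ultrafilter on $\BB\restriction q$. By Theorem \ref{tm:forcing}, $q$ cannot
force a first countable, non-left-separated space to be left-separated.
\end{proof}

We close the section with the lower bound on size mentioned in the introduction.

\begin{proposition}\label{pr:random}
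Let $(\BB,\nu)$ be a probability measure algebra and $X$ a space with $|X|<\cont$.
If $V^\BB\models$ ``$X$ is left-separated'', then $X$ is left-separated.
\end{proposition}

\begin{proof}
Let $\dot r(x)$ name the position of $x$ in a left-separating well-ordering. The
function $F_x(\alpha)=\nu(\|\dot r(x)\ge\alpha\|)$ is nonincreasing, continuous at
limit ordinals and eventually $0$, and $F_x(0)=1$. Its range is countable. So some
$t\in(0,1)$ is not a value of any $F_x$. Let $g(x)$ be the largest ordinal $\alpha$
with $F_x(\alpha)>t$.

Fix $x$. As $U$ runs over the neighborhoods of $x$, the values
\[
\|\dot r(y)>\dot r(x)\text{ for all }y\in U\setm\{x\}\|
\]
form an upward directed set with supremum $1$. Choose $U$ for which this value has
measure greater than $1-(F_x(g(x))-t)$. For $y\in U\setm\{x\}$ we then have
$F_y(g(x)+1)>t$, and so $g(y)>g(x)$. Thus $X$ is left-separated by Lemma
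\ref{lm:upper}.
\end{proof}

\section{Reflection}\label{sc:refl}

The implication from (1) to (2) in Theorem \ref{tm:refl} is a standard ultraproduct
argument. A version for strongly compact cardinals and point-countable bases
appears in \cite[Lemma 41]{RT}. The new part is the converse.

\begin{proof}[Proof of Theorem \ref{tm:refl}]
Assume (1). Let $X$ be a space with neighborhood bases $\{U_n(x):n<\omega\}$, and
suppose that each $Y\in[X]^{<\lambda}$ has a left-separating well-ordering
$\prec_Y$. Take a countably complete fine ultrafilter $\mc U$ on $[X]^{<\lambda}$,
and put $x\prec y$ iff $x\prec_Yy$ for $\mc U$-almost all $Y$. By fineness $\prec$
is a linear order on $X$, and by countable completeness it is a well-ordering.

Given $x\in X$, countable completeness also yields a single $n$ such that, for
almost all $Y$, the set $U_n(x)$ contains no $\prec_Y$-predecessor of $x$. Then
$U_n(x)$ contains no $\prec$-predecessor of $x$. This proves (2). Clearly (2)
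implies (3).

Assume that (1) fails. Fix a set $I$ such that $P=[I]^{<\lambda}$ carries no
countably complete fine ultrafilter. Let $\mc I$ be the family of those
$Z\subseteq P$ for which some countable set $w(Z)\subseteq I$ is included in no
member of $Z$. This is a $\sigma$-ideal, and it is proper because $\lambda>\omega$.
The algebra $\BB=\mc P(P)/\mc I$ is $\sigma$-complete. It has no countably complete
ultrafilter, since such an ultrafilter would pull back to a countably complete fine
ultrafilter on $P$. So $X=X(\BB,\omega^*)$, built with a large enough $\mu$, is not
left-separated by Corollary \ref{cor:type}.

Fix a representative $\tilde a\subseteq P$ of each $a\in\BB$, and let
$Y\in[X]^{<\lambda}$. Consider the sets
\begin{itemize}
\item $P\setm\bigcup\{\tilde a:a\in A_x\}$, for $x\in Y$,
\item $\tilde a\cap\tilde b$, for $a,b\in\bigcup_{x\in Y}A_x$ with $a\wedge b=0$.
\end{itemize}
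All these sets $Z$ are in $\mc I$, and there are at most $\max(|Y|,\omega)$ of them.
Hence the union $s$ of the corresponding sets $w(Z)$ belongs to $P$, and $s$ lies in
none of the sets $Z$. So for each $x\in Y$ there is $a_x\in A_x$ with
$s\in\tilde a_x$, and then $a_x\wedge a_y\ne0$ for all $x,y\in Y$. By Lemma
\ref{lm:select}, $Y$ is left-separated. Thus (3) fails.
\end{proof}

\end{document}
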